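# Effective Iitaka Fibrations of Quasi-Projective Varieties of Maximal Albanese Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $U=X\setminus D$ be a smooth complex quasi-projective variety of maximal Albanese dimension, and let $r$ be the logarithmic Kodaira dimension of a general fiber of the Albanese morphism of $X$. We prove that $|m(K_X+D)|$ induces the logarithmic Iitaka fibration for every $m\ge\max\{4,r+1\}$, and that this bound is sharp for every $r$. The case $D=0$ is the tetracanonical theorem of Jiang, Lahoz and Tirabassi. For boundaries with coefficients in $[\frac12,1]$ the sharp bound is $\max\{6,r+1\}$.

## Introduction

The pluricanonical maps of a projective variety of maximal Albanese dimension stabilize at a level that does not depend on the dimension. This was discovered by Chen and Hacon ([3, 4]), and their bounds were revisited by Pareschi–Popa ([19]) and Jiang ([9]). The optimal statement is due to Jiang, Lahoz and Tirabassi ([10], [24, Theorem 4.A]): $|4K_X|$ induces the Iitaka fibration, and $|3K_X|$ is birational if $X$ is of general type.

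Much less is known for a quasi-projective variety $U$. Here maximal Albanese dimension means that $U$ has a morphism to a semi-abelian variety which is generically finite onto its image. Mendes Lopes–Pardini–Tirabassi ([15]) and Baudin–Tirabassi ([1]) characterized semi-abelian varieties by their first logarithmic plurigenera, which settles logarithmic Kodaira dimension zero. In log general type, Hacon–McKernan–Xu ([8]) give a non-explicit bound depending on the dimension. Meng ([16]) treated klt pairs of log general type on projective varieties of maximal Albanese dimension, with a bound depending on the Cartier index.

We remove the projectivity hypothesis from the tetracanonical theorem and find the optimal bound.

**Theorem A.** *Let $U$ be a smooth quasi-projective variety of maximal Albanese dimension, with log smooth compactification $(X,D)$. Let $F$ be a component of a general fiber of the Albanese morphism of $X$, and put $r=\kappa(F,(K_X+D)|_F)$. Then $|m(K_X+D)|$ induces the logarithmic Iitaka fibration for every*
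$$m\ \ge\ \max\{4,\ r+1\}.$$
*For every $r\ge 0$ the bound is sharp.*

If $D=0$, then $F$ is a point and we get a new proof of the first part of [24, Theorem 4.A]. In general $r$ is at most the toric rank of the Albanese variety of $U$. So the tetracanonical map suffices, in every dimension, when this rank is at most $3$. The method also handles fractional boundaries, with no dependence on the index.

**Theorem B.** *Let $(X,\Delta)$ be a log smooth projective pair with rational coefficients in $[\frac12,1]$, such that $X\setminus\lfloor\Delta\rfloor$ has maximal Albanese dimension. Define $r$ as above, using $K_X+\Delta$. Then $|\lfloor m(K_X+\Delta)\rfloor|$ induces the Iitaka fibration of $K_X+\Delta$ for every $m\ge\max\{6,r+1\}$. For every $r\geq 0$ the bound is sharp.*

The starting point is that differentiating along an invariant vector field sends $m$-canonical forms to $(m+2)$-canonical forms. Together with generic vanishing, this shows that two general points with the same tetracanonical image differ by a torsion translation (Sections 3 and 4). The remaining ambiguity is a finite cover, and we find a section detecting it by Hodge theory on the fibers over the abelian variety (Section 5). Hodge symmetry reduces the number of derivatives needed to about $r/2$, which gives the bound $r+1$. Sections 6 and 7 conclude the proofs and contain the examples.

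Several tools are borrowed. Multiplying sections twisted by varying elements of $\operatorname{Pic}^0$ goes back to [3, 4, 19]. Lemma 2.3 is a variant of Campana's orbifold base ([2]). Section 5 is inspired by Griffiths' pole order filtration and by the Mellin transform of Loeser–Sabbah and Gabber–Loeser ([14, 7]).

**Notation.** We work over $\mathbb C$, and write line bundles additively. A *valuation* is a divisorial valuation with value group $\mathbb Z$, and prime divisors are identified with their valuations. Given a morphism $b:Z\to A$ to an abelian variety, we write $P$ also for the pull-back of $P\in\widehat A=\operatorname{Pic}^0(A)$. We put $V^i(L)=\{P\in\widehat A\mid H^i(Z,L+P)\neq0\}$.

## 1. Background Material

Let $b:Z\to A$ be a morphism from a smooth projective variety to an abelian variety, and let $\Sigma$ be a reduced simple normal crossing (snc) divisor on $Z$.

**Theorem 1.1** (Kawamata–Viehweg, see [13]). *Suppose that $\Sigma$ is the support of an effective $\mathbb Q$-divisor $H$. If $H$ is nef and big over $A$, then $R^ib_*\mathcal O(K_Z+\Sigma)=0$ for $i>0$. If $H$ is nef and big, then also $V^i(K_Z+\Sigma)=\emptyset$ for $i>0$.*

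In the second case every non-zero direct summand of $b_*\mathcal O(K_Z+\Sigma)$ satisfies I.T. with index $0$. Hence it has sections after twisting by any $P\in\widehat A$.

**Theorem 1.2** ([20, 21]). *The sheaf $b_*\mathcal O(K_Z+\Sigma)$ is a GV-sheaf, and $V^0(K_Z+\Sigma)$ is a finite union of torsion translates of abelian subvarieties.*

Passing to an étale cover, the direct image stays GV after a torsion twist on $Z$. A GV-sheaf satisfies $V^i\subseteq V^0$, and $V^0\ne\emptyset$ if the sheaf is non-zero ([18]).

**Theorem 1.3** (Mukai [17]). *If $\mathcal C\in\mathbf D(A)$ satisfies $R\Gamma(\mathcal C\otimes P)=0$ for all but finitely many $P$, then its cohomology sheaves are homogeneous vector bundles.*

**Theorem 1.4** (Meng [16, Theorem 1.1]). *Let $(Z,\Delta')$ be klt and let $N\sim_{\mathbb Q}m(K_Z+\Delta')$ be Cartier, with $m\geq1$. Then $b_*\mathcal O(N)$ becomes globally generated after an isogeny. In particular its fibers are spanned by the spaces $H^0(N+P)$, $P\in\widehat A$.*

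**Theorem 1.5** (Kawamata [12], see also [6]). *If a smooth quasi-projective variety has maximal Albanese dimension and $\bar\kappa=0$, then its Albanese morphism is birational.*

**Theorem 1.6** (Deligne [5], Timmerscheidt [23]). *Let $j:U=Z\setminus\Sigma\hookrightarrow Z$, and let $\mathcal L$ be a line bundle with a flat logarithmic connection and local system $\mathbb L$.*

1. *If no residue is a positive integer, then $H^*(U,\mathbb L)=\mathbb H^*(\Omega^\bullet(\log\Sigma)\otimes\mathcal L)$.*
2. *If $\mathbb L$ is unitary and the residues lie in $[0,1)$, the Hodge spectral sequence degenerates at $E_1$. It defines the Hodge filtration of a real mixed Hodge structure on $H^r(U,\mathbb L\oplus\overline{\mathbb L})$. The weights are $\ge r$, and $W_r$ is the image of $H^r(Z,j_*(\mathbb L\oplus\overline{\mathbb L}))$.*

## 2. Preliminaries

### 2.1 Pairs over a Semi-abelian Variety

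Let $1\to T\to G\to A\to0$ be a semi-abelian variety, and let $M$ and $\Lambda$ be the lattices of characters and cocharacters of $T$. Each $u\in M$ defines a line bundle $P_u\in\widehat A$ and a trivialization $t^u$ of its pull-back to $G$.

Let $a:Z\dashrightarrow G$ be a rational map from a smooth projective variety, and $b:Z\to A$ the induced morphism. The divisor $\operatorname{div}(t^u)$ is numerically trivial and linear in $u$, so it makes sense for $u\in M_{\mathbb R}$. For a valuation $v$ define $\nu(v)\in\Lambda$ by $\langle u,\nu(v)\rangle=v(\operatorname{div}t^u)$. We say that $v$ is *at infinity* if $\nu(v)\ne0$. We denote by $\Sigma^\infty$ the sum of the prime divisors at infinity.

**Definition 2.1.** A *$G$-pair* is a log smooth projective pair $(Z,\Delta)$ with rational coefficients in $[\frac12,1]$, together with a map $a:Z\dashrightarrow G$, generically finite onto its image, such that $\Sigma^\infty\le\Delta$. It is *big* if $K_Z+\Delta$ is big.

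Let $\delta(v)$ be the coefficient of $v$ in $\Delta$ if $v$ is a prime divisor of $Z$, and let $\delta(v)=1$ otherwise. We pass freely to higher models with boundary $\sum\delta(v)v$. This does not change the pluricanonical sections.

Let $n=\dim Z$. Choose invariant $1$-forms $\eta_1,\dots,\eta_n$ on $G$ whose product $\omega$ is non-zero on $Z$. These forms are logarithmic along $\Sigma^\infty$ and regular elsewhere. Put
$$\ell(v)=1+\operatorname{ord}_v\omega\ \ge0,\qquad \rho(v)=\ell(v)-1+\delta(v),\qquad R=\operatorname{div}\omega+\Delta .$$
We call $v$ *toric* if $\ell(v)=0$. A toric valuation is at infinity, so $\rho\geq0$ and $R$ is effective. Since $\delta$ takes values in $\{0\}\cup[\frac12,1]$,
$$\rho(v)>0\ \text{ or }\ \nu(v)\ne0\quad\Longrightarrow\quad \ell(v)\le2\rho(v).\tag{2.1}$$
On a model where the divisors under consideration are snc, the toric valuations are the monomial valuations along the strata of the toric prime divisors. In particular $v(R)=0$ for toric $v$.

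We regard pluricanonical sections as functions, or as rational sections of $P$:
$$L_m(P)=H^0(Z,\lfloor mR\rfloor+P)=\{f\mid v(f)\ge-m\rho(v)\text{ for all }v\},\qquad L_m=L_m(\mathcal O).$$
Note that $1\in L_m\subseteq L_{m+1}$. Define derivations $\xi_i$ of $\mathbb C(Z)$ by $df=\sum(\xi_if)\eta_i$. They commute because the $\eta_i$ are closed.

**Lemma 2.2.** *We have $v(\xi_if)\ge v(f)-\ell(v)$. Moreover $\xi_i$ maps $\mathcal O(\lfloor mR\rfloor)$ to $\mathcal O(\lfloor(m+2)R\rfloor)$.*

*Proof.* The form $(\xi_if/f)\,\omega=\pm\, d\log f\wedge\bigwedge_{j\ne i}\eta_j$ is logarithmic along $v$, which gives the inequality. By (2.1) it remains to consider the case $\rho(v)=0$, $\nu(v)=0$. Then $\ell(v)=1$, and $(\xi_if)\omega$ is regular along $v$ whenever $f$ is. ∎

### 2.2 Descent

**Lemma 2.3.** *Let $(X,\Delta)$ be a $G$-pair, $g:X\dashrightarrow Z$ a dominant map, and $S\subseteq G$ a connected subgroup of dimension $\dim X-\dim Z$. Suppose that $X\dashrightarrow G/S$ factors through a generically finite map $Z\dashrightarrow G/S$. Then a model of $Z$ is a $G/S$-pair such that $L_m(Z,P)$ consists of the elements of $L_m(X,P)$ coming from $Z$.*

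*Proof.* Let $\omega$ on $X$ be the product of the corresponding form on $Z$ with invariant forms giving a volume form on $S$. Suppose that $v$ restricts to $ew$ on $\mathbb C(Z)$, with $e>0$. Logarithmic forms pull back to logarithmic forms, so $\ell(v)\ge e\ell(w)$, with equality if $g$ is generically finite.

In general, equality holds for some $v$ over $w$. Indeed, $X$ is generically finite over the torsor $Z\times_{G/S}G$. After a finite extension $Z_1$ of $Z$ this torsor is birational to $Z_1\times S$, and there we take a divisor $w_1\times S$ with $w_1$ over $w$.

If $\ell(v)>e\ell(w)$ then $\rho(v)\geq e\ell(w)$. Hence
$$\min_v\frac{\rho(v)}e=\ell(w)-1+\delta(w),\qquad\text{where}\quad\delta(w):=1-\max\Big\{\frac{1-\delta(v)}{e}\ \Big|\ \ell(v)=e\ell(w)\Big\}.$$
The number $\delta(w)$ lies in $\{0\}\cup[\frac12,1]$, and it is $0$ for almost all prime divisors of $Z$. It equals $1$ if $w$ is at infinity, or if no prime divisor of $X$ lies over $w$. So $\delta$ defines a $G/S$-pair on a high enough model. The formula for $\rho(w)$ gives the last assertion. ∎

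A *crepant cover* of a $G$-pair $Z$ is a $G$-pair $Z'$ over $Z$ such that $\mathbb C(Z')/\mathbb C(Z)$ is an abelian Galois extension and $\rho(v')=e\rho(v)$ whenever $v'$ restricts to $ev$. The last condition means $1-\delta(v')=e(1-\delta(v))$. We call $Z$ *developable* if it has a crepant cover with reduced boundary.

**Proposition 2.4.** *Let $(X,\Delta)$ be a $G$-pair, and let $X\dashrightarrow Z$ be the Iitaka fibration of $K_X+\Delta$. Its general fibers dominate cosets of a subgroup $S$, and $Z$ is a big $G/S$-pair with $L_m(Z)=L_m(X)$ for all $m$. If $\Delta$ is reduced, then $Z$ is developable.*

*Proof.* A very general fiber, with $\lfloor\Delta\rfloor$ removed, has $\bar\kappa=0$. By Theorem 1.5 it is birational to a semi-abelian variety $\widetilde S$, which maps by an isogeny onto a coset of a subgroup $S$. This subgroup is constant, as $G$ has only countably many. By dimensions $Z\dashrightarrow G/S$ is generically finite onto its image, so Lemma 2.3 applies.

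Suppose that $\Delta$ is reduced, and let $d=\deg(\widetilde S\to S)$. Let $X'$ be a component of the pull-back of $X$ by multiplication by $d$ on $G$. It is a crepant cover with reduced boundary. Let $Z'$ be the Stein factorization of $X'\dashrightarrow Z$, with the boundary given by Lemma 2.3. It is abelian over $Z$, and it is crepant by the formula $\rho(w)=\min\rho(v)/e$.

Multiplication by $d$ on $S$ factors through $\widetilde S$, so $X'$ is birational to the torsor $Z'\times_{G/S}G$. Suppose that $\delta(w')<1$. Then some $v'$ over $w'$ has $\delta(v')=0$ and $\ell(v')=e\ell(w')$. Not being at infinity, $v'$ has a center on the torsor over the local ring of $w'$, which is smooth. The difference $\ell(v')-e\ell(w')$ is its log discrepancy with respect to the special fiber. So $v'$ is the special fiber, $e=1$, and $\delta(w')=0$. ∎

**Setting 2.5.** Put $r=\dim Z-\dim b(Z)$. We say that $a$ is *normalized* if $\dim T=r$, that is, if $Z$ dominates $G|_{b(Z)}$. This can be achieved by dividing $G$ by a subtorus. We then take $\eta_i$ restricting to $d\log t_i$ on $T$ for $i\le r$, where $t_1,\dots,t_r$ is a basis of $M$, and we take $\eta_{r+1},\dots,\eta_n$ from $A$. Thus $\xi_1,\dots,\xi_r$ are tangent to the fibers of $b$.

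## 3. Sections in the Toric Directions

After blowing up, the maximum of two $\mathbb Q$-divisors $D_1,D_2$ differs from them by two disjoint effective divisors. It then commutes with further pull-backs, and it is nef if $D_1$ and $D_2$ are nef. We always take maxima on such a model.

**Proposition 3.1.** *Let $a:Z\dashrightarrow G$ be generically finite onto its image and normalized. Let $H$ be an effective nef and big $\mathbb Q$-divisor with $v(H)=0$ for all toric $v$, and suppose that $\Sigma=\operatorname{Supp}H\cup\Sigma^\infty$ is snc. Then there are $f_1,\dots,f_r$, algebraically independent over $\mathbb C(b(Z))$, with $f_i\omega\in H^0(K_Z+\Sigma)$.*

*Proof.* We use induction on $r$, the case $r=0$ being empty. We may replace $Z$ by higher models, and we keep all divisors snc.

*Step 1: choice of a toric divisor.* We may assume that $Z$ has a toric prime divisor, and that $H\sim_{\mathbb Q}H_0+\Xi$ with $H_0$ ample and $\Xi\ge0$. Move $u\in M_{\mathbb Q}$ along a suitable ray from the origin. We reach a point where $\Xi_u=\Xi+\operatorname{div}(t^u)$ has non-negative coefficients along all toric prime divisors, and coefficient zero along one of them, $E$. Then $v(\Xi_u)\ge0$ for every toric $v$.

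On a higher model put $H'=\max(H,H-\Xi_u)$. Since $H-\Xi_u\equiv H_0$, this divisor is nef and big. It is supported in $\Sigma$, and $v(H')=0$ for toric $v$. The effective divisor $H'-(H-\Xi_u)$ does not contain $E$, so $H'|_E$ is big.

Choose the basis of $M$ so that $t_1$ vanishes along $E$ and $t_2,\dots,t_r$ are units there. Put
$$J=\max(0,-\operatorname{div}t_1,\pm\operatorname{div}t_2,\dots,\pm\operatorname{div}t_r),\qquad\Sigma'=\operatorname{Supp}(H'+J).$$
The divisor $J$ is nef, and big on the general fibers of $b$. Also $\Sigma'+E\le\Sigma$.

*Step 2: lifting from $E$.* By Theorem 1.1 the residue map
$$H^0(Z,K_Z+\Sigma'+E)\longrightarrow H^0(E,K_E+\Sigma'|_E)$$
is surjective. The residue of $\omega$ is a non-zero multiple of $\eta_2\wedge\dots\wedge\eta_n$. So $E$ maps to the quotient of $G$ by the one-parameter subgroup $\nu(E)$, and this map is generically finite and normalized.

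The toric valuations of $E$ are centered at strata of toric prime divisors of $Z$, so they vanish on $H'|_E$. Moreover $\Sigma'|_E$ contains $\operatorname{Supp}(H'|_E)$ and the divisors at infinity of $E$. By induction we obtain $f_2,\dots,f_r$ whose restrictions to $E$ are algebraically independent over $\mathbb C(b(Z))$.

*Step 3: a function vanishing on $E$.* Let $F$ be a component of a general fiber of $b$. Since $H'|_F$ is big, one of its components $E'$ dominates $\mathbb G_m^{r-1}$ through $(t_2,\dots,t_r)$. If $E'$ were at infinity it would be toric, so $E'\not\subseteq\operatorname{Supp}J$.

The form $d\log t_2\wedge\dots\wedge d\log t_r$ is a non-zero section of $K_{E'}+J_{\rm red}|_{E'}$. By Theorem 1.1 it lifts to $H^0(F,K_F+J_{\rm red}|_F+E')$. Hence $b_*\mathcal O(K_Z+\Sigma')\ne0$, and by Theorem 1.1 this sheaf has a non-zero section $f_1\omega$.

The function $f_1$ vanishes along $E$, while the valuation $E$ is trivial on $\mathbb C(b(Z))(f_2,\dots,f_r)$. So $f_1$ is transcendental over this field. ∎

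**Corollary 3.2.** *Let $(Z,\Delta)$ be a big normalized $G$-pair. On a suitable model there is an snc divisor $\Sigma\ge\Sigma^\infty$, which is the support of an effective nef and big divisor, with $\operatorname{div}\omega+\Sigma\le2R$. Moreover $L_2(P)\neq0$ for all $P\in\widehat A$, and there are $f_1,\dots,f_r\in L_2$ with $\det(\xi_if_j)_{i,j\le r}\ne0$.*

*Proof.* For $k\gg0$ let $H=\max_{f\in L_k}(-\operatorname{div}f)$. It is nef and big, and $0\le H\le kR$. Put $\Sigma=\operatorname{Supp}H\cup\Sigma^\infty$. This is the support of the sum of $H$ and $\max(0,\pm\operatorname{div}t_1,\dots,\pm\operatorname{div}t_r)$. The inequality follows from (2.1). Now apply Theorem 1.1 and Proposition 3.1. ∎

## 4. Separating the Fibers of the Albanese Map

In this section $(Z,\Delta)$ is a big normalized $G$-pair. An *$m$-correspondence* is an irreducible subvariety $\Gamma\subseteq Z\times Z$, dominating both factors, on which $p_1^*f=p_2^*f$ for all $f\in L_m$.

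**Lemma 4.1.** *Let $Z'$ be a crepant cover of $Z$, and $\chi$ a character of its group. Let $\alpha\in\widehat A$, and let $\widehat B\subseteq\widehat A$ be an abelian subvariety. Suppose that*
$$L_k(Z',\alpha+P)^{\chi}\ne0\quad\text{and}\quad L_2(Z',-2\alpha+P)^{\chi^{-2}}\ne0\qquad\text{for all }P\in\widehat B .$$
*If $(x,y)$ lies on a $(2k+2)$-correspondence, then $b(x)-b(y)$ is in the kernel of the dual map $A\to B$.*

*Proof.* Choose non-zero sections $s_P$ and $s'_P$ of these spaces, depending rationally on $P\in\widehat B$. We may take $(x,y)$ general. Lift it to $(x',y')$ on $Z'$. Then $s_P(x')/s_P(y')$ and $s'_P(x')/s'_P(y')$ are non-zero rational sections of the line bundle on $\widehat B$ defined by $b(x)-b(y)$. Let $D_1$ and $D_2$ be their divisors.

The product $s_Ps_{P'}s'_{-P-P'}$ lies in $L_{2k+2}(Z)$, so it takes the same value at $x$ and $y$. Therefore $p_1^*D_1+p_2^*D_1+\sigma^*D_2=0$ on $\widehat B\times\widehat B$, where $\sigma(P,P')=-P-P'$. The three terms have no common component. So $D_1=0$, and the line bundle is trivial. ∎

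By Corollary 3.2 the lemma always applies with $k=2$, $Z'=Z$ and $\widehat B=\widehat A$. To reach $k=1$ we degenerate to a corner of the torus.

A basis $t_1,\dots,t_r$ of $M$ defines a $\mathbb P^r$-bundle $\overline G\to A$ compactifying $G$. Its boundary consists of the hyperplanes $H_i=\{t_i=0\}$ and the hyperplane at infinity $H_0$. Put $O=H_1\cap\dots\cap H_r\cong A$.

**Lemma 4.2.** *Let $X$ be smooth and projective, and let $X\to\overline G$ be generically finite onto its image. Suppose that the image meets $G$ and that $\Sigma^\infty$ is snc. Let $X_0$ be the reduced preimage of $O$.*

*(a) If $V^0(K_X+\Sigma^\infty)$ is finite, then $b_*\mathcal O_{X_0}$ is a homogeneous vector bundle.*

*(b) Let a finite abelian group act on $X$ over $\overline G$. If $\chi^{-1}$ occurs in $b_*\mathcal O_{X_0}$, then $\chi$ occurs in $b_*\mathcal O(K_X+\Sigma^\infty)$.*

*Proof.* Let $Y_I$ be the reduced preimage of $\bigcup_{i\in I}H_i$. The ideals $\mathcal O(-Y_{\{i\}})$ are locally generated by square-free monomials. Consider their Taylor complex, with terms $\bigoplus_{|I|=p}\mathcal O(-Y_I)$. It is exact when $I$ runs over the subsets of $\{0,\dots,r\}$. It resolves $\mathcal O_{X_0}$ when $I$ runs over the subsets of $\{1,\dots,r\}$.

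So $Rb_*\mathcal O_{X_0}$ is built, equivariantly, by shifts and cones from the complexes $Rb_*\mathcal O(-Y_I)$ with $I\ne\emptyset$. By Theorem 1.1 and Grothendieck duality these are, up to shift, the duals of the sheaves
$$\mathcal F_I=b_*\mathcal O(K_X+Y_I)\subseteq b_*\mathcal O(K_X+\Sigma^\infty).$$
This proves (b). In case (a), the GV-sheaves $\mathcal F_I\otimes P$ have no cohomology for $P$ outside a finite set, and Theorem 1.3 applies. ∎

**Proposition 4.3.** *If $Z$ is developable, then $\widehat A$ is generated by subvarieties $\widehat B$ for which the hypothesis of Lemma 4.1 holds with $k=1$.*

*Proof.* *Step 1: adapted covers.* Let $Z^\sharp$ be a crepant cover with reduced boundary and group $\Pi^\sharp$. Take the model $Z$ to dominate the normalization of $G|_{b(Z)}$ in $\mathbb C(Z)$. Let $\Theta\subset G|_{b(Z)}$ be a divisor containing the branch locus of $Z^\sharp$ and the image of $\Delta\setminus\Sigma^\infty$.

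On the generic fiber over $b(Z)$, the divisor $\Theta$ is defined by a Laurent polynomial. Using a vertex of its Newton polytope, choose the basis of $M$ so that it is defined by a polynomial with non-zero constant term. Then $\overline\Theta$ does not contain $O|_{b(Z)}$.

Let $\overline Z$ be the normalization of $\overline G|_{b(Z)}$ in $\mathbb C(Z)$. Let $W$ be a component of the preimage of $O$ that dominates $b(Z)$, and let $p\in W$ be general. Near $p$, the map $\overline Z\to\overline G|_{b(Z)}$ is branched only along $t_1\cdots t_r=0$. So the local fundamental group of the complement of this divisor is a subgroup $\Lambda_W\subseteq\Lambda$ of finite index.

Let $Z^\circ\subset\overline Z$ be the part lying over the smooth locus of $G|_{b(Z)}\setminus\Theta$. We have the monodromy $\psi:\pi_1(Z^\circ)\to\Pi^\sharp$. A retraction $\pi_1(G)\to\Lambda$ gives $\theta:\pi_1(Z^\circ)\to\Lambda$. Let $Z_W\to Z$ be the connected abelian cover defined by
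$$(\psi,\theta):\ \pi_1(Z^\circ)\longrightarrow(\Pi^\sharp\oplus\Lambda)\big/\{(\psi(\lambda),\lambda)\mid\lambda\in\Lambda_W\}.$$
It has the following properties.

1. The group $\Pi^\sharp$ injects into this quotient. So $Z_W$ and $Z^\sharp$ have the same ramification along valuations that are not at infinity. Thus $Z_W$ is a crepant cover with reduced boundary $D_W$.
2. The cover is trivial near $p$. So its group acts freely on the points of the normalization $\overline Z_W$ over $p$.
3. The map $Z_W\dashrightarrow G$ lifts to the isogenous group $G_W$ with abelian part $A$ and cocharacter lattice $\Lambda_W$. Let $\overline G_W$ be the normalization of $\overline G$ in $G_W$; it has one point over each point of $O$. The map $\overline Z_W\to\overline G_W|_{b(Z)}$ has local degree one at the points over $p$.

Take an equivariant model of $Z_W$. By (2) and Lemma 4.2(b), every character occurs in $b_*\mathcal O(K+\Sigma^\infty)$. Hence it occurs in $b_*\mathcal O(K+\Sigma)$, with $\Sigma$ invariant and as in Corollary 3.2. By Theorem 1.1, every character occurs in $L_2(Z_W,P)$ for every $P$.

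If $\alpha+\widehat B$ is a component of $V^0(K+D_W)$, then some character occurs in $L_1(Z_W,\alpha+P)$ for all $P\in\widehat B$. So it suffices to show that these $\widehat B$, for all $W$, generate $\widehat A$.

*Step 2: restriction to a fiber.* Suppose that they do not. Then there is an abelian subvariety $A'\neq0$ such that each $V^0(K+D_W)$ has finite image in $\widehat{A'}$.

Consider a very general fiber of $Z_W\to A/A'$, and a torsion point $P'\in\widehat{A'}$ in the locus $V^0(K+D_W)$ of this fiber. Lift it to a torsion point $P\in\widehat A$. The direct image of $K+D_W+P$ on $A/A'$ is a non-zero GV-sheaf. Hence $P'$ belongs to the finite image above. By Theorem 1.2 the locus $V^0$ of the fiber is finite.

We now replace $A$ by $A'$, $Z$ by a component of a very general fiber, and the $Z_W$ by components of their restrictions. The pair is still big, properties (1) and (3) persist, and $O\not\subseteq\overline\Theta$. The loci $V^0(K+D_W)$ are now finite. The non-zero sheaves $b_*\mathcal O(K+D_W)$ are therefore homogeneous, so $b$ is surjective and $a$ is dominant.

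*Step 3: no prime divisor $w$ of $\overline Z$ with $\rho(w)>0$ meets the preimage of $O$.* Suppose that $w$ meets a component $W_1$ of this preimage. Since $\overline Z\to\overline G$ is finite and surjective, $W_1$ dominates $O$. So it contains a general point $p$ of one of the original components $W$.

Apply Lemma 4.2(a) to $X=Z_W$. Then $b_*\mathcal O_{X_0}$ is a homogeneous bundle of reduced algebras. Its discriminant is a non-zero section of a numerically trivial line bundle, so its spectrum is étale over $A$. The points of this spectrum are the points of $\overline Z_W$ over $O$, which therefore form a topological covering of $O$.

It follows that the local degree of $\overline Z_W\to\overline G_W$ is locally constant on this set. By (3) it equals one along a component $\widetilde W$ mapping onto $W_1$. By normality the map is a local isomorphism along $\widetilde W$.

Some prime divisor $E$ over $w$ meets $\widetilde W$. It is not at infinity, because the divisors at infinity of $\overline Z$ are toric. So $\ell(E)=1$, and $\rho(E)>0$ forces $E\subseteq D_W$. In particular $E$ maps into $\overline\Theta$. Consider the exact sequence
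$$0\to\mathcal O(K+\Sigma^\infty)\to\mathcal O(K+\Sigma^\infty+E)\to\mathcal O_E(K_E+\Sigma^\infty|_E)\to0 .$$
By Theorems 1.1 and 1.2 we have $V^1(K+\Sigma^\infty)\subseteq V^0(K+\Sigma^\infty)$. Hence $V^0(K_E+\Sigma^\infty|_E)$ is finite. By Lemma 4.2(a) the non-zero sheaf $b_*\mathcal O_{E_0}$ is a vector bundle on $A$. This gives $O\subseteq\overline\Theta$, a contradiction.

*Step 4.* By Step 3, every $f\in L_k$ is regular near the preimage of $O$ in $\overline Z$. So the coefficients of its characteristic polynomial over $\mathbb C(G)$ are regular near $O$. Expand them along $O$ as $\sum c_ut^u$, with $c_u\in H^0(A,-P_u)$. Only those $u$ with $P_u$ trivial occur, and the $c_u$ are constants.

The differentials of all these functions thus span a space of rank at most $r$. So the field generated by all the $L_k$ has transcendence degree at most $r<r+\dim A=\dim Z$. This contradicts bigness. ∎

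**Proposition 4.4.** *Assume that $m\ge6$, or that $m\ge4$ and $Z$ is developable. Let $Z\dashrightarrow Y$ be the map onto the image defined by $L_m$. Then it is generically finite, and $d\cdot a$ factors through $Y$ for some integer $d>0$.*

*Proof.* Let $\Gamma$ be a component of $Z\times_YZ$ dominating both factors. By Lemma 4.1, together with Corollary 3.2 or Proposition 4.3, the map $bp_1-bp_2$ takes finitely many values on $\Gamma$. So it is constant, and the invariant forms from $A$ satisfy $p_1^*\eta=p_2^*\eta$.

Take $f_1,\dots,f_r\in L_2$ as in Corollary 3.2. By Lemma 2.2 all the $\xi_if_j$ lie in $L_4$. Hence on $\Gamma$
$$0=d(p_1^*f_j-p_2^*f_j)=\sum_{i\le r}p_1^*(\xi_if_j)\,(p_1^*\eta_i-p_2^*\eta_i).$$
The matrix of coefficients is invertible, so $p_1^*\eta=p_2^*\eta$ for every invariant form on $G$. Thus $ap_1-ap_2$ is a constant $c_\Gamma\in G$.

It follows that a general fiber of $Z\dashrightarrow Y$ is finite. Its image in $G$ is a finite set stable under translation by each $c_\Gamma$. So the $c_\Gamma$ are torsion. ∎

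## 5. Finite Covers of Tori

In this section $G=T$ has dimension $r$ and $\eta_i=d\log t_i$. For a variety generically finite and dominant over $T$, the toric valuations are the extensions of the invariant valuations of $T$. The next lemma is an elementary version of the description of modules with vanishing Euler characteristic in [7, 14].

**Lemma 5.1.** *Let $f\ne0$ belong to a finite extension of $\mathbb C(T)$, and suppose that $v(f)>0$ for all toric $v$. Then $Q(\xi)f\ne0$ for every non-zero polynomial $Q$.*

*Proof.* Otherwise $\mathbb C[\xi]f$ contains an element $g$ whose annihilator is a non-zero prime ideal. By Lemma 2.2, $v(g)>0$ for all toric $v$. Let $C\subset M_{\mathbb C}$ be the variety of this ideal, of dimension $c<r$. Let $M_0\subseteq M$ be the stabilizer of $C$, of rank $l$.

The annihilator of $t^ug$ is the ideal of $C+u$. So the sum of the modules $\mathbb C[\xi]t^ug$, for $u$ in distinct classes modulo $M_0$, is direct. Hence the span of the $\xi^\beta(t^ug)$ with $|\beta|,|u|\le k$ has dimension at least a positive constant times $k^{c+r-l}$. This span lies in $H^0(kD)$ for a fixed divisor $D$ on an $r$-dimensional model. So $c\le l$.

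Since $C$ is invariant under $M_0\otimes\mathbb C$, it is a translate of this subspace. Thus $\sum\lambda_i\xi_ig=\epsilon g$ for some $0\ne\lambda\in\Lambda$ and $\epsilon\in\mathbb C$. Take toric valuations $v_\pm$ with $\nu(v_\pm)=\pm e_\pm\lambda$ and $e_\pm>0$. The residue of $d\log g=\sum(\xi_ig/g)\eta_i$ along $v_\pm$ gives $v_\pm(g)=\pm e_\pm\epsilon$. These two numbers cannot both be positive. ∎

**Proposition 5.2.** *Let $(F,\Delta)$ be a finite disjoint union of big $T$-pairs of dimension $r$. Let $\pi:F\dashrightarrow F'$ be a dominant map over $T$ which is not birational, and let $m\ge r+1$. Then there are arbitrarily small $u\in M_{\mathbb Q}$ and functions $f\in L_m$, not coming from $F'$, such that*
$$v(f)+\langle u,\nu(v)\rangle+m\ell(v)>0\quad\text{for every prime divisor }v\text{ of }F.\tag{5.1}$$

*Proof.* The case $r=0$ is trivial, so let $r\geq1$. We may assume that $\Sigma_0=\Sigma^\infty$ and $\Sigma_1=\Sigma^\infty\cup\operatorname{Supp}R$ are snc. Put $U_j=F\setminus\Sigma_j$ for $j=0,1$. Let $U_2\subseteq U_1$ be the preimage of a small affine open subset of $T$, over which $F$ and $F'$ are finite étale.

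For $u\in M_{\mathbb C}$ let $H^*(U_j,u)$ be the cohomology of the connection $\nabla_u=d+\sum u_i\eta_i$. Dividing by $\omega$,
$$H^r(U_2,u)=\mathcal O(U_2)\Big/\sum_i(\xi_i+u_i)\mathcal O(U_2).$$
Let $\tau=\operatorname{id}-\pi^*\circ\operatorname{tr}$, where $\operatorname{tr}$ is the trace of $\pi$ divided by the degree, on each component of $F'$. This operator commutes with the $\xi_i$, and its kernel consists of the functions coming from $F'$. It acts on $H^r(U_2,u)$. For real $u$ it commutes with the conjugation exchanging $H^r(U_2,u)$ and $H^r(U_2,-u)$. Let $\tau_j:H^r(U_j,u)\to H^r(U_2,u)$ be restriction followed by $\tau$.

*Step 1: $\tau_1\ne0$ for very general $u$.* For $k\gg0$, the sections of $\lfloor kR\rfloor$ vanishing on all toric prime divisors separate general points. So one of them, $f_0$, has $\tau f_0\ne0$. Since $v(f_0)>0$ for all toric $v$, the same holds for $\tau f_0$.

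By Lemma 5.1 there is a $\mathbb C[\xi]$-linear map $\mathcal O(U_2)\to\mathbb C(\xi)$ which is non-zero on $\tau f_0$. As $\mathcal O(U_2)$ has countable dimension, we can specialize this map at $\xi=-u$ for very general $u$. Then $\tau_1[f_0\omega]\neq0$.

Fix a small *real* $u$ such that $\pm u$ are very general. In particular, the dimensions of $H^*(U_0,\pm u)$ and $H^*(U_1,\pm u)$ are minimal. Also $0<|\langle u,\nu(v)\rangle|<1$ for all components $v$ of $\Sigma^\infty$.

*Step 2: choice of the Hodge level.* By Theorem 1.6, $H^r(U_1,u)\oplus H^r(U_1,-u)$ is a real mixed Hodge structure with weights $\ge r$. It is therefore spanned by $\operatorname{Fil}^{\lfloor r/2\rfloor+1}$, by the conjugate of this subspace and, if $r$ is even, by $W_r$. The last piece is the image of the weight $r$ part for $U_0$, which is spanned by its $\operatorname{Fil}^{r/2}$ and the conjugate.

So, after possibly changing the sign of $u$, there is a class $\gamma\in\operatorname{Fil}^{r-k}H^r(U_j,u)$ with $\tau_j\gamma\ne0$, where
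$$(j,k)=(1,\lceil r/2\rceil-1)\qquad\text{or}\qquad(j,k)=(0,r/2)\ \text{ with $r$ even}.$$
In both cases $2k+j+1\le r+1\le m$ and $k+1<m$.

*Step 3: a function representing $\gamma$.* Put $\mathcal E^p=\Omega^p_F(\log\Sigma_j)(\lfloor\operatorname{div}t^u\rfloor)$. The residues of $\nabla_u$ on $\mathcal E^0$ lie in $[0,1)$. Let $\mathcal S=\mathbb C[z,s_1,\dots,s_r]$, and consider the complex
$$\mathcal K=\Big(\mathcal E^\bullet\otimes\mathcal S,\ \ z\nabla_u+\sum s_i\,\eta_i\wedge\Big).$$
It is graded, with $\mathcal E^p\otimes\mathcal S_l$ in degree $l-p$. Represent $R\Gamma(\mathcal K)$ by a minimal complex of graded free $\mathcal S$-modules.

The total rank of this complex is $\sum h^q(\mathcal E^p)$, which equals $\dim H^*(U_j,u)$ by Theorem 1.6(2). For small $s$, its fiber at $(1,s)$ computes $H^*(U_j,u+s)$ by Theorem 1.6(1). By the choice of $u$, this space has dimension at least the total rank. So the differentials vanish at all these points, and hence identically.

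Therefore the hypercohomology of $\mathcal K$ commutes with the specialization $s=0$. In degree $k-r$ this says that
$$\mathbb H^r(\mathcal K_{k-r})\longrightarrow\mathbb H^r(\mathcal E^{\ge r-k})=\operatorname{Fil}^{r-k}H^r(U_j,u)$$
is surjective. Lift $\gamma$ to a class $\widetilde\gamma$.

The last term of $\mathcal K_{k-r}$ is $\mathcal E^r\otimes\mathcal S_k$. Map it to the sheaf of rational functions by
$$h\omega\otimes Q(z,s)\longmapsto Q(1,-\xi-u)\,h .$$
This map kills the image of the differential. Indeed, the differential of $h\,\iota_{\xi_i}\omega$ is $\big(z(\xi_i+u_i)h+s_ih\big)\omega$. So $\widetilde\gamma$ defines a rational function $f$ on $F$. Locally, $f$ is a sum of derivatives of order at most $k$ of functions $h$ with $h\omega\in\mathcal E^r$.

On the affine set $U_2$, the class $\widetilde\gamma$ is represented by an element $\sum h_\beta\,\omega\, z^{k-|\beta|}s^\beta$. There $\gamma=[h_0\omega]$, and $f=\sum(-\xi-u)^\beta h_\beta$ has the same class as $h_0$. Hence $\tau f\ne0$.

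*Step 4: the poles of $f$.* Since $\lfloor\operatorname{div}t^u\rfloor\le0$, each $h\omega$ is logarithmic along $\Sigma_j$. We have $\ell=\rho$ along $\Sigma_0$, and $\ell\le2\rho$ along $\Sigma_1$. So $h$ is a local section of $\lfloor(j+1)R\rfloor$. By Lemma 2.2, $f\in L_{2k+j+1}\subseteq L_m$.

The same lemma gives
$$v(f)+\lfloor\langle u,\nu(v)\rangle\rfloor+(k+1)\ell(v)\ge0$$
for every prime divisor $v$. If $v$ is at infinity, then $\langle u,\nu(v)\rangle$ is not an integer. Otherwise $\ell(v)\geq1$, and $m>k+1$. In both cases (5.1) holds. It remains true for a nearby rational $u$. ∎

## 6. General Type Case

Let $(Z,\Delta)$ be a big $G$-pair and $m\ge2$. Let $u\in M_{\mathbb Q}$ satisfy $|\langle u,\nu(v)\rangle|<1$ for all prime divisors $v$ of $Z$. Let $\Delta_u$ be the sum of the components $v$ of $\lfloor\Delta\rfloor$ with $\langle u,\nu(v)\rangle\le0$. Put
$$N=\lfloor mR\rfloor-\Delta_u,\qquad\Delta'=\tfrac1m\big(\lfloor m\Delta\rfloor-\Delta_u-\operatorname{div}t^u\big).$$
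Then $(Z,\Delta')$ is klt, $\Delta'$ has the same support as $\Delta$, and $N=m(\operatorname{div}\omega+\Delta')+\operatorname{div}t^u$. Consequently
$$H^0(N+P)=\{f\in L_m(P)\mid v(f)+\langle u,\nu(v)\rangle+m\ell(v)>0\text{ for all }v\}.\tag{6.1}$$
For prime divisors of $Z$ this is the definition of $N$. For exceptional valuations the inequality follows from the klt property.

The next lemma is a standard use of multiplier ideals (compare [16] and [24, Lemma 3.1.4]).

**Lemma 6.1.** *The number $h^0(N+P)$ does not depend on $P\in\widehat A$.*

*Proof.* Suppose that $|N+P|$ is non-empty, with base ideal $\mathfrak b$. Write $K_Z+\Delta\sim_{\mathbb Q}H+\Xi$ with $H$ ample and $\Xi\ge0$. For small $\varepsilon>0$, the divisor $\Delta_\varepsilon=\Delta'-\varepsilon(\Delta-\Delta')+\varepsilon\Xi$ is effective and klt. With $c=(m-1-\varepsilon)/m$ we have
$$N\equiv K_Z+\Delta_\varepsilon+cN+\varepsilon H .$$
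The multiplier ideal $\mathcal J=\mathcal J((Z,\Delta_\varepsilon);\mathfrak b^c)$ contains $\mathfrak b$. By Nadel vanishing ([13]), $\mathcal O(N+P')\otimes\mathcal J$ has no higher cohomology for any $P'\in\widehat A$. Hence
$$h^0(N+P')\ge\chi(\mathcal O(N)\otimes\mathcal J)=h^0(N+P).$$
The statement follows by symmetry. ∎

**Theorem 6.2.** *Let $(Z,\Delta)$ be a big $G$-pair and $r=\dim Z-\dim b(Z)$. Suppose that $m\ge\max\{6,r+1\}$, or that $Z$ is developable and $m\ge\max\{4,r+1\}$. Then $L_m$ generates $\mathbb C(Z)$.*

*Proof.* Normalize $a$, and let $\mathbb C(Y)$ be the field generated by $L_m$. By Proposition 4.4, after replacing $a$ by a multiple, $a$ factors through the generically finite map $Z\dashrightarrow Y$. By Lemma 2.3, a model of $Y$ is a $G$-pair with $L_m(Y)=L_m(Z)$. In particular it is big.

For small $u$ consider the divisors $N_Z$ and $N_Y$ defined above. The strict inequalities in (6.1) are invariant under finite extensions. So $H^0(N_Y+P)$ consists of the elements of $H^0(N_Z+P)$ coming from $Y$. The two spaces coincide for $P=\mathcal O$, hence for every $P$ by Lemma 6.1.

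Let $F$ and $F'$ be the fibers of $Z$ and $Y$ over a general point of $b(Z)$. Only finitely many divisors $N_Z$ occur, so this point can be chosen independently of $u$. For some $P_0\in\widehat A$ we have $N_Z+P_0\sim_{\mathbb Q}m(K_Z+\Delta')$. By Theorem 1.4, the space $H^0(F,N_Z|_F)$ is spanned by restrictions of sections of the $N_Z+P$. Thus all its elements come from $F'$, for every small $u$.

By Proposition 5.2 the map $F\dashrightarrow F'$ is birational. Hence so is $Z\dashrightarrow Y$. ∎

## 7. Iitaka Fibrations

*Proof of the bounds in Theorems A and B.* Let $G$ be the Albanese variety of $X\setminus\lfloor\Delta\rfloor$, where $\Delta=D$ in Theorem A. Its abelian part is $A=\operatorname{Alb}(X)$. By Proposition 2.4 the base $Z$ of the Iitaka fibration is a big $G/S$-pair with $L_m(Z)=L_m(X)$. It is developable in the case of Theorem A.

Let $S_A$ be the image of $S$ in $A$. The fibers of $Z\to A/S_A$ have dimension
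$$(\dim X-\dim S)-(\dim b(X)-\dim S_A)=\dim F-\dim(S\cap T).$$
This is the dimension of the image of $F$ in $Z$, so it is at most $r$. Theorem 6.2 concludes the proof. ∎

The following examples prove sharpness. Put $h=1+t_1+\dots+t_r$.

**Example 1** ($r\ge2$ even). Let $U=\{y^2=t_1\cdots t_r\,h\}\subset\mathbb G_m^r\times\mathbb A^1$. It is finite over the torus. It is unirational, being a quotient of a quadric, so $F=X$. The only prime divisor of $U$ with $\rho>0$ is $\{y=0\}$, where $\rho=1$. The functions $t_i/h$ lie in $L_2$, so $U$ is of log general type and $\kappa(F,K_F+D)=r$.

An element of $L_m$ which is odd in $y$ has the form $yg/h^j$, with $g$ a Laurent polynomial and $2j-1\le m$. Regularity along the toric valuations forces $g$ to be a polynomial with $\deg g+\frac{r+1}2\le j$. For $m\le r$ this gives $g=0$. So $|r(K_X+D)|$ is not birational.

**Example 2** ($r$ odd). Let $U=\{w^2=t_1\cdots t_r,\ y^2=sh\}$, where $t_i,w,s$ are invertible. It is rational and finite over a torus of dimension $r+1$. Again $F=X$, and $\rho>0$ on $U$ only along $\{y=0\}$, where $\rho=1$.

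The elements of $L_m$ are constant on the orbits of $(s,y)\mapsto(\lambda^2s,\lambda y)$, so they lie in $\mathbb C(t,w)$. We have $t_i/h\in L_2$ and $w/h^{(r+1)/2}\in L_{r+1}$. Hence the Iitaka fibration is given by $\mathbb C(t,w)$, and $\kappa(F,K_F+D)=r$.

An element of $L_m$ which is odd in $w$ has the form $wg/h^j$, with $2j\le m$ and $g$ a polynomial satisfying $\deg g+\frac r2\le j$. For $m\le r$ this gives $g=0$. So $|r(K_X+D)|$ does not induce the Iitaka fibration.

**Example 3** (small $r$). Let $X_0$ be the projective variety of maximal Albanese dimension in [24, Example 4], whose tricanonical map does not induce the Iitaka fibration. The product $X_0\times(\mathbb P^1\setminus\{0,1,\infty\})^r$ has invariant $r$, and $m=3$ fails for it.

For Theorem B, replace $X_0$ by $(E,\frac12p)$, with $E$ an elliptic curve. Then $\lfloor\frac52p\rfloor$ has degree $2$, so $m=5$ fails.

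## Final Remarks

For $U$ of log general type, Theorem A says that $|m(K_X+D)|$ is birational for $m\ge\max\{4,\dim F+1\}$. By Example 1 this is optimal within log general type when $\dim F\geq4$ is even. In the other cases we have not decided whether the bound drops by one in log general type. For $D=0$ it does, by [10]. For odd $r$, the variety in Example 2 is not of log general type.

Theorem A is independent of the results on projective varieties with positive-dimensional Albanese fibers ([11, 22]). In our setting the fibers over the abelian variety may have any dimension, but they are generically finite over a torus.
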